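\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\title{Inclusions of Graded Identities of Finite Dimensional Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B$ be finite dimensional associative algebras over an infinite field $\KK$, graded by a group $G$ which has no element of order $char(\KK)$. We show that $Id_G(B)\subseteq Id_G(A)$ iff $A$ is a graded quotient of a graded subalgebra of $B\otimes R$ for some finite dimensional commutative algebra $R$. Neither algebra is assumed to be semisimple. The inclusion can be tested on identities of degree bounded in terms of $\dim A$ and $\dim B$, so it is decidable. If $\KK$ is algebraically closed and $A$ is hereditary, it is equivalent to the existence of a graded embedding of $A$ in a power of $B$. We also show that the identities of any unital algebra $A$ are determined by those of $M_n(A)$.
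\end{abstract}

\section{Introduction}

Let $G$ be a group and let $A=\bigoplus_{g\in G}A_g$ be a $G$-graded algebra over a field $\KK$. We write $Id_G(A)$ for the ideal of graded polynomial identities of $A$. This paper describes what an inclusion $Id_G(B)\subseteq Id_G(A)$ says about two finite dimensional algebras $A$ and $B$. We assume throughout that $\KK$ is infinite and that
\begin{equation}
char(\KK)=0,\quad\text{or}\quad char(\KK)=p\text{ and $G$ has no element of order $p$.}\tag{$*$}
\end{equation}
For ungraded algebras $(*)$ is no restriction.

Most earlier work concerns $G$-simple algebras over an algebraically closed field. These are determined by their graded identities. This is due to Koshlukov and Zaicev \cite{KZ} for abelian groups and to Aljadeff and Haile \cite{AH} for all groups in characteristic zero; see \cite{BY} for simple algebras of any signature. David \cite{Da} passed from equalities to inclusions. For abelian $G$ and $char(\KK)=0$, he proved that two $G$-simple algebras satisfy $Id_G(B)\subseteq Id_G(A)$ iff $A$ embeds in $B$. If $G$ is also finite, he obtained an embedding $A\hookrightarrow B^N$ for $G$-semisimple $A$ and unital $B$. Related embedding problems are studied in \cite{dF,GP}.

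Less is known when $A$ has a radical. Aljadeff and Karasik \cite{AK} showed, in characteristic zero, that the identities determine a minimal semisimple part. The isomorphism problem was solved for elementary gradings on triangular matrices \cite{DKV}, and for certain gradings on block triangular matrices \cite{DS}.

There are three evident ways to produce finite dimensional algebras which satisfy the identities of $B$: tensoring with a finite dimensional commutative algebra, taking a subalgebra, and taking a quotient. Our main result is that these give all of them. Call a graded quotient of a graded subalgebra a \emph{graded section}.

\begin{thm}\label{thm:main}
There is a computable function $\beta$, independent of $\KK$ and $G$, such that the following are equivalent for finite dimensional $G$-graded algebras $A,B$.
\begin{enumerate}
\item $Id_G(B)\subseteq Id_G(A)$.
\item $A$ is a graded section of $B\otimes R$ for some finite dimensional commutative unital algebra $R$ with the trivial grading.
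\item Every graded identity of $B$ of degree at most $\beta(\dim A,\dim B)$ holds in $A$.
\end{enumerate}
\end{thm}

To our knowledge this is new even for the trivial group. For example, it says that the finite dimensional algebras satisfying the identities of $n\times n$ matrices are the sections of the algebras $M_n(R)$ with $\dim R<\infty$. It also shows that the inclusion is decidable (Corollary \ref{cor:decide}).

Theorem \ref{thm:main} is a linear analogue of Birkhoff's theorem \cite{Bi} that a finite algebraic system which satisfies the identities of another finite system is a section of a finite power of it. Birkhoff's argument uses the finiteness of the relatively free objects, and in our setting it gives (2) only with a polynomial ring in place of $R$. The passage to a finite dimensional $R$ is not formal. For non-associative algebras both $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ fail in dimension five (Example \ref{ex:nonass}).

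In general both $R$ and the quotient are needed (Example \ref{ex:needed}). For hereditary algebras we get an actual embedding.

\begin{thm}\label{thm:hereditary}
Let $\KK$ be algebraically closed and let $A,B$ be finite dimensional $G$-graded algebras. Suppose that $A$ is unital and hereditary as an ungraded algebra.
\begin{enumerate}
\item $Id_G(B)\subseteq Id_G(A)$ iff there is a graded embedding $A\hookrightarrow B^N$ for some $N$.
\item If $A$ has a smallest nonzero graded ideal, one can take $N=1$.
\item Two algebras satisfying the hypotheses on $A$ in (2) are graded isomorphic iff they have the same graded identities.
\end{enumerate}
\end{thm}

Parts (2) and (3) apply to every grading on an algebra of block upper triangular matrices. They also apply to $G$-simple algebras, so the case of zero radical extends the main theorem of \cite{Da} to non-abelian groups.

The method has a consequence for ungraded algebras of any dimension.

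\begin{thm}\label{thm:cancel}
Let $A,B$ be arbitrary algebras, with $A$ unital, and let $n\ge1$. Then $Id(M_n(B))\subseteq Id(M_n(A))$ iff $Id(B)\subseteq Id(A)$.
\end{thm}

All three theorems come from one statement. Let $S$ be a finite dimensional semisimple graded algebra. An \emph{$S$-identity} of $B$ is a graded polynomial with coefficients from $S$ which vanishes on $B$ for every graded homomorphism $S\to B$ (Definition \ref{def:S}). Such polynomials can refer to idempotents, matrix units and homogeneous units. Nevertheless they are controlled by the identities without coefficients.

\begin{thm}\label{thm:transfer}
Let $\KK$ be algebraically closed, $B$ a finite dimensional graded algebra and $f$ an $S$-identity of $B$. There are finitely many polynomials in $Id_G(B)$ such that $f$ is an $S$-identity of every graded algebra which satisfies them. Their degrees are bounded by a computable function of $\dim S$, $\dim B$ and $\deg f$.
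\end{thm}

For the proof we let $S$ act by scalar matrices through its regular representation, as is done for twisted group algebras in \cite{Da}. Homomorphisms $S\to B$ then correspond to certain direct summands of a free bimodule. The other summands are removed one at a time, by interpolation in the eigenvalues of auxiliary operators. Absorbing characteristic coefficients into substitutions is a basic idea of Razmyslov, Kemer and Zubrilin, and substitutions of polynomials in one variable were used by Grishin and Shchigolev; see \cite{BKR}. Our version needs neither alternating nor multilinear polynomials, which is why it works in positive characteristic.

\section{Preliminaries}

\subsection{Graded Algebras}

Except in the last section, algebras are associative. They need not have a unit, and homomorphisms need not preserve units. We write $A^+=\KK1\oplus A$, where $1$ has degree $e$, the identity of $G$. A linear map of graded spaces has \emph{degree} $g$ if it sends each component of degree $g'$ into the component of degree $gg'$. For a finite dimensional graded space $P$, this makes $\End_\KK(P)$ a graded algebra.

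In the rest of this subsection $\KK$ is algebraically closed. Let $D$ be a finite dimensional graded algebra which is semisimple as an ungraded algebra. Then $D$ is separable, so there is an element $\sum_ju_j\otimes v_j\in D\otimes D$ with
\begin{equation}\label{eq:sep}
\sum_ju_jv_j=1,\qquad \sum_jsu_j\otimes v_j=\sum_ju_j\otimes v_js\quad(s\in D).
\end{equation}
Grade $D\otimes D$ by the product of the degrees. The component of degree $e$ of this element also satisfies \eqref{eq:sep}, so we take $u_j,v_j$ homogeneous with $\deg u_j\deg v_j=e$. For a linear operator $t$ on a graded unital left $D$-module put
\[
E(t)=\sum_ju_j\,t\,v_j .
\]
Then $E(t)$ commutes with $D$, and $E(t)=t$ if $t$ commutes with $D$. If $t$ has degree $e$, so does $E(t)$. Applying $E$ to a projection shows that graded submodules have graded complements. Averaging on both sides gives the same for graded bimodules.

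\begin{lem}\label{lem:WM}
The Jacobson radical $J$ of a finite dimensional graded algebra $A$ is graded, and $A=S\oplus J$ for a semisimple graded subalgebra $S$.
\end{lem}

\begin{proof}
This is known. The quotient of $A$ by its largest nilpotent graded ideal is a product of $G$-simple algebras \cite{NvO}. By $(*)$ and \cite{BSZ}, these are matrix algebras over twisted group algebras of finite subgroups of $G$, and they are semisimple by Maschke's theorem. Hence that ideal is $J$. The usual proof of the Wedderburn--Malcev theorem for $A^+$, carried out with a linear section of degree $e$ and the element \eqref{eq:sep}, gives a graded complement to $J$ (see \cite{SvO}). Its intersection with $A$ is $S$.
\end{proof}

\subsection{Graded Identities}

Let $\KK\langle X_G\rangle$ be the free algebra without unit on countably many variables of each degree $g\in G$. A \emph{graded assignment} in $A$ sends each variable to an element of the same degree, and $Id_G(A)$ consists of the polynomials which vanish under all graded assignments. In numerical bounds, the degree of a polynomial is its total degree in the variables.

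Since $\KK$ is infinite, $Id_G(A)$ is spanned by multihomogeneous polynomials, and these hold in $A\otimes R$ for every commutative algebra $R$. For a field extension $L$, the identities over $L$ of $A\otimes L$ are spanned, degree by degree, by those of $A$.

\begin{defn}\label{def:S}
Let $S$ be a finite dimensional semisimple graded algebra and $Y$ a set of graded variables. Let $S\langle Y\rangle$ be the free product, without unit, of $S$ and $\KK\langle Y\rangle$. It is spanned by $S$ and the words
\[
s_0y_{i_1}s_1\cdots y_{i_k}s_k\qquad(k\ge1,\ s_j\in S^+).
\]
A graded homomorphism $\varphi:S\to A$ and a graded assignment of $Y$ in $A$ define a graded homomorphism $S\langle Y\rangle\to A$. An element lying in the kernels of all these homomorphisms, for all $\varphi$, is an \emph{$S$-identity} of $A$.
\end{defn}

\section{Identities with Coefficients in a Semisimple Algebra}

In this section we prove Theorem \ref{thm:transfer}, so $\KK$ is algebraically closed. We fix $S$, put $D=S^+\cong\KK\times S$, and fix a homogeneous basis $\{d_i\}$ of $D$ and an element \eqref{eq:sep}.

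For an operator $z$ on an $n$-dimensional space, $\chi(z)\in\KK^n$ denotes the list of elementary symmetric functions of its eigenvalues. Thus $\chi(z)=0$ iff $z$ is nilpotent.

\subsection{Part 1 - Singular operators}

We first show that the singularity of an operator forces a relation among operators which commute with $D$. A \emph{word of length} $l\ge1$ is an expression
\[
\omega(x)=s_0xs_1x\cdots xs_l,
\]
where the $s_j$ belong to the basis of $D$ and $\deg s_0\cdots\deg s_l=e$.

\begin{lem}\label{lem:singular}
Let $P$ be a graded unital $D$-module of dimension $n\ge1$. Let $\omega_1,\dots,\omega_r$ be the words of length at most $n^2$, and put $z_i(x)=E(\omega_i(x))$. There is a polynomial $q$ in $rn$ variables, with $q(0)=1$ and $\deg q\le n^{3rn+1}$, such that
\[
q\bigl(\chi(z_1(x)),\dots,\chi(z_r(x))\bigr)=0
\]
for every $x\in\End_\KK(P)_e$ for which $1-x$ is singular.
\end{lem}

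\begin{proof}
Let $\Gamma$ be the group of $D$-automorphisms of $P$ of degree $e$. Since $P$ is a direct sum of simple graded modules, $\Gamma$ is a product of general linear groups. It acts by conjugation on $V=\End_\KK(P)_e$. The coordinates of the $\chi(z_i(x))$ are homogeneous invariants of positive degree. Let $\mathcal O_0$ be the unital subalgebra they generate in $\mathcal O=\KK[V]^\Gamma$. Write $\mathfrak m_0$ and $\mathfrak m$ for the ideals of $\mathcal O_0$ and $\mathcal O$ consisting of the functions which vanish at $0$.

Suppose that all $z_i(x)$ are nilpotent. We claim that $\mathfrak m$ vanishes at $x$. Let $\mathcal N$ be the graded subalgebra of $\End_\KK(P)$ generated by $DxD$. It is spanned by products with at most $n^2$ factors $x$, so $\mathcal N_e$ is spanned by the $\omega_i(x)$. The space $E(\mathcal N_e)$ is the centralizer of $D$ in $\mathcal N_e$. It is an algebra spanned by the nilpotent elements $z_i(x)$, so it is nilpotent by Wedderburn's theorem.

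It follows that $\mathcal N$ is nilpotent; this is a finite dimensional analogue of the theorem of Bergman and Isaacs \cite{BI}. Indeed, the radical $I$ of $\mathcal N$ is graded. We have $DID=I$, because $DID$ is an ideal of $\mathcal N$ whose cube lies in $I$. If $\mathcal N\ne I$, then $\mathcal N/I$ has a nonzero unit $u$. It has degree $e$, and $su=usu=us$ for $s\in D$. For a preimage $\tilde u\in\mathcal N_e$, the element $E(\tilde u)$ is again a preimage of $u$. So it is not nilpotent, a contradiction.

The spaces $P\supseteq\mathcal NP\supseteq\mathcal N^2P\supseteq\cdots$ are therefore graded $D$-submodules which descend to zero. Choose a graded $D$-complement $P^{(j)}$ to $\mathcal N^{j+1}P$ in $\mathcal N^jP$, and let $\gamma(\lambda)\in\Gamma$ act on $P^{(j)}$ as $\lambda^j$. Then $\gamma(\lambda)x\gamma(\lambda)^{-1}$ is a polynomial in $\lambda$ without constant term. Every invariant thus has the same value at $x$ and at $0$, proving the claim.

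We now use Hilbert's nullcone argument. As $\Gamma$ is reductive, in any characteristic $\mathcal O$ is finitely generated and each of its maximal ideals is the ideal of a point of $V$ \cite[Chapter 1 and its appendix]{MFK}. By the claim, $\mathfrak m$ is the only maximal ideal containing $\mathfrak m_0$. So $\mathcal O/\mathfrak m_0\mathcal O$ is finite dimensional, and $\mathcal O$ is a finite $\mathcal O_0$-module by the graded Nakayama lemma.

The invariant $\Delta=\det(1-x)$ is not in $\mathfrak m$. Lying over, applied to
\[
\mathcal O_0/(\mathcal O_0\cap\Delta\mathcal O)\subseteq\mathcal O/\Delta\mathcal O,
\]
shows that $\mathcal O_0\cap\Delta\mathcal O\not\subseteq\mathfrak m_0$. Hence $0$ is not in the closure $Z$ of the image of $\{\Delta=0\}$ under the map $x\mapsto(\chi(z_i(x)))_i$.

The $rn$ coordinates of this map have degree at most $n^3$. By B\'ezout's inequality its graph over $\{\Delta=0\}$ has degree at most $n^{3rn+1}$. A linear projection does not increase the degree, and an affine algebraic set is the zero set of polynomials whose degrees are at most its degree. For these three facts see \cite{He}. One of the equations of $Z$ obtained in this way is nonzero at $0$, and a multiple of it is $q$.
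\end{proof}

\subsection{Part 2 - Interpolation}

The next lemma turns a relation among eigenvalues into a linear relation among substitutions.

\begin{lem}\label{lem:interpolation}
Let $n,r,k\ge1$ and let $q$ be a polynomial in $rn$ variables with $q(0)=1$. There are finitely many scalars $c_\alpha$ and polynomials $h_{\alpha1},\dots,h_{\alpha r}\in\KK[\tau]$ with
\[
\sum_\alpha c_\alpha=1,\qquad h_{\alpha i}(0)=1,
\]
and with the following property. Let $z_1,\dots,z_r$ be operators on an $n$-dimensional space such that $q(\chi(z_1),\dots,\chi(z_r))=0$. Let $\psi$ be a polynomial map from $\KK[z_1]\times\dots\times\KK[z_r]$ to a vector space, of degree at most $k$ in each argument, which vanishes whenever one argument is singular. Then
\[
\sum_\alpha c_\alpha\,\psi\bigl(h_{\alpha1}(z_1),\dots,h_{\alpha r}(z_r)\bigr)=0 .
\]
The degrees of the $h_{\alpha i}$ are bounded by a computable function of $n,r,k,\deg q$.
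\end{lem}

\begin{proof}
Take commuting variables $\tau_{il}$ for $1\le i\le r$ and $1\le l\le k$. For a map $\pi:\{1,\dots,n\}\to\{1,\dots,k\}$, let $\chi_{i,\pi}$ be the list of elementary symmetric functions of $\tau_{i\pi(1)},\dots,\tau_{i\pi(n)}$. Put
\[
\Theta_0=\prod_{\pi_1,\dots,\pi_r}q(\chi_{1,\pi_1},\dots,\chi_{r,\pi_r}),\qquad \Theta=\Theta_0^{\,rkn}.
\]
Then $\Theta(0)=1$, and for each $i$ the polynomial $\Theta$ is symmetric in $\tau_{i1},\dots,\tau_{ik}$.

For a finite dimensional space $U$, the space of symmetric tensors in $U^{\otimes k}$ is dual to the space of forms of degree $k$ on $U$. So it is spanned by the tensors $h^{\otimes k}$ with $h$ in any Zariski dense subset of $U$. Apply this to the polynomials of degree at most $\deg\Theta$ and the subset $h(0)\neq0$. After rescaling we obtain
\begin{equation}\label{eq:Theta}
\Theta=\sum_\alpha c_\alpha\prod_{i,l}h_{\alpha i}(\tau_{il}),\qquad h_{\alpha i}(0)=1 .
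\end{equation}
Evaluation at $0$ gives $\sum c_\alpha=1$.

Now let $z_i$ and $\psi$ be given. We may assume that $\psi$ is scalar valued. Write $h^{[j]}(\lambda)$ for the coefficient of $(\tau-\lambda)^j$ in $h$. The element $h_i(z_i)$ of $\KK[z_i]$ has linear coordinates $h_i^{[j]}(\lambda)$, where $\lambda$ is an eigenvalue of $z_i$ and $j$ is less than its multiplicity in the minimal polynomial. By hypothesis $\psi$ vanishes on each coordinate hyperplane $h_i^{[0]}(\lambda)=0$. Hence every monomial of $\psi$ contains all the coordinates $h_i^{[0]}(\lambda)$.

Restrict to polynomials with $h_i(0)=1$. After inserting factors $h_i^{[0]}(0)$, each monomial takes the form
\begin{equation}\label{eq:monomial}
\prod_{i=1}^r\prod_{l=1}^k h_i^{[j_{il}]}(\lambda_{il}),\qquad j_{il}<n,
\end{equation}
where every eigenvalue of $z_i$ occurs among $\lambda_{i1},\dots,\lambda_{ik}$. Choose $\pi_i$ so that $\lambda_{i\pi_i(1)},\dots,\lambda_{i\pi_i(n)}$ are the eigenvalues of $z_i$ with their algebraic multiplicities. The corresponding factor of $\Theta_0$ vanishes at the point $(\lambda_{il})$. So all Taylor coefficients of $\Theta$ at this point of total order less than $rkn$ are zero.

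By \eqref{eq:Theta}, the sum over $\alpha$ of $c_\alpha$ times the value of \eqref{eq:monomial} at $(h_{\alpha1},\dots,h_{\alpha r})$ is one of these coefficients. The lemma follows.
\end{proof}

Note that the operators $z_i$ were not assumed to commute.

\subsection{Part 3 - Construction of the identities}

Fix a finite dimensional graded algebra $B$ and an $S$-identity $f(y_1,y_2,\dots)$ of $B$. We assume for now that every term of $f$ contains a variable.

For a graded algebra $C$ let $F(C)=D\otimes C^+$, graded by the product of the degrees. It is a graded $(D,C^+)$-bimodule, free on the right with basis $d_i\otimes1$. A right module endomorphism of degree $g$ is a matrix over $C^+$ whose $(i,j)$ entry has degree $(\deg d_i)^{-1}g\deg d_j$. The elements of $D$ act by matrices with entries in $\KK$, which do not depend on $C$.

Extend a graded homomorphism $\varphi:S\to C$ to a unital homomorphism $D\to C^+$, and define
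\begin{align*}
\delta_\varphi&:C^+\to F(C),& a&\mapsto\textstyle\sum_ju_j\otimes\varphi(v_j)a,\\
\mu_\varphi&:F(C)\to C^+,& s\otimes a&\mapsto\varphi(s)a .
\end{align*}
By \eqref{eq:sep} these are bimodule maps of degree $e$, and $\mu_\varphi\delta_\varphi=1$. So $\varepsilon_\varphi=\delta_\varphi\mu_\varphi$ is an idempotent which commutes with $D$. We identify an element of $C^+$ with left multiplication by it.

An \emph{expression} is an element $\Psi(w,t,y_1,y_2,\dots)$ of the unital free product of $D$ with the free unital algebra on the letters $w,t,y_i$. We say that $\Psi$ \emph{represents} $f$ if
\begin{equation}\label{eq:represents}
\Psi(\varepsilon_\varphi,\varepsilon_\varphi,\delta_\varphi a_1\mu_\varphi,\delta_\varphi a_2\mu_\varphi,\dots)=\delta_\varphi\,f^\varphi(a_1,a_2,\dots)\,\mu_\varphi
\end{equation}
for all $C$, all $\varphi$ and all graded assignments $y_i\mapsto a_i\in C$. Here $f^\varphi$ is $f$ with $\varphi$ applied to its coefficients.

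Put $F=F(B)$ and $m=\dim F$, so that $FB=D\otimes B$. A tuple $(w,t,y)$ of right $B^+$-module endomorphisms of $F$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $w$ has degree $e$, commutes with $D$, and $Sw(F)\subseteq FB$;
\item[(b)] $t=bc$ for right module maps $c:F\to B^+$ and $b:B^+\to F$ of degree $e$;
\item[(c)] each $y_i$ has the degree of the corresponding variable, and $y_i(F)\subseteq FB$.
\end{enumerate}
We look for an expression which represents $f$ and vanishes on all admissible tuples.

By a \emph{summand} we mean a direct summand of $F$ as a graded bimodule, taken up to isomorphism of degree $e$. By the Krull--Schmidt theorem there are at most $2^m$ summands. Call a summand \emph{small} if, as a graded right $B^+$-module, it is isomorphic to a direct summand of $B^+$. Direct summands of small summands are small.

For $w$ as in (a), Fitting's lemma gives $F=w^m(F)\oplus\ker w^m$, so $P(w)=w^m(F)$ is a summand. An expression \emph{kills} a summand $P$ if it vanishes on all admissible tuples with $P(w)\cong P$.

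\begin{lem}\label{lem:start}
The expression $\Psi_0=f(w^my_1w^m,w^my_2w^m,\dots)$ represents $f$ and kills every small summand.
\end{lem}

\begin{proof}
Equation \eqref{eq:represents} follows from $s\delta_\varphi=\delta_\varphi\varphi(s)$, $\mu_\varphi s=\varphi(s)\mu_\varphi$ and $\mu_\varphi\delta_\varphi=1$.

Let $(w,t,y)$ be admissible with $P=P(w)$ small. The operators $w^my_iw^m$ vanish on $\ker w^m$ and map $P$ into $PB$. Since every term of $f$ contains a variable, $\Psi_0$ vanishes on $\ker w^m$. It remains to compute it on $P$. By (a) we have $SP\subseteq P\cap FB=PB$.

Write $P\cong uB^+$ with an idempotent $u\in B^+_e$. This identifies $\End_{B^+}(P)$ with $uB^+u$, and its ideal $\Hom_{B^+}(P,PB)$ with $uBu$. The action of $S$ becomes a graded homomorphism $S\to uBu\subseteq B$, and the $w^my_iw^m$ become a graded assignment in $uBu$. The restriction of $\Psi_0$ to $P$ is the resulting value of $f$, which is zero.
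\end{proof}

\begin{lem}\label{lem:step}
Let $\mathcal C$ be a set of summands which contains the small ones and is closed under direct summands. Let $P$ be a summand of least dimension outside $\mathcal C$. If $\Psi$ represents $f$ and kills all members of $\mathcal C$, then some expression $\Psi'$ represents $f$ and kills all members of $\mathcal C\cup\{P\}$. Its degree is bounded by a computable function of $m$ and $\deg\Psi$.
\end{lem}

\begin{proof}
The zero module is small, so $n=\dim P\geq1$. Apply Lemma \ref{lem:singular} to the $D$-module $P$. Then apply Lemma \ref{lem:interpolation} to the resulting $q$, with $k=\max(1,\deg\Psi)$. Define expressions
\begin{gather*}
x=1-w^mtw^m,\qquad z_i=E(\omega_i(x)),\\
W_\alpha=w^m\,h_{\alpha1}(z_1)\cdots h_{\alpha r}(z_r),\qquad
\Psi'=\sum_\alpha c_\alpha\Psi(W_\alpha,t,y).
\end{gather*}
The degree bound follows from the two lemmas, since $n$ and $\dim D$ are at most $m$.

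If $w=t=\varepsilon_\varphi$, then $x=1-\varepsilon_\varphi$. Every word contains $x$ and $\varepsilon_\varphi$ commutes with $D$, so $\varepsilon_\varphi z_i=0$. As $h_{\alpha i}(0)=1$, we get $W_\alpha=\varepsilon_\varphi$. Since $\sum c_\alpha=1$, the expression $\Psi'$ represents $f$.

Now let $(w,t,y)$ be admissible. The $z_i$ are bimodule endomorphisms of degree $e$ which preserve $P(w)$ and $\ker w^m$. For arbitrary polynomials $h_1,\dots,h_r$ consider
\[
W=w^mh_1(z_1)\cdots h_r(z_r).
\]
The tuple $(W,t,y)$ is admissible. Moreover $W$ is zero on $\ker w^m$ and preserves $P(w)$, so $P(W)$ is a direct summand of $P(w)$. If $P(w)\in\mathcal C$, it follows that every term of $\Psi'$ vanishes.

Suppose that $P(w)\cong P$, and identify the two. A bar will denote restriction to $P$. By (b), the map $1-\bar x=\overline{w^mtw^m}$ factors through $B^+$ by right module maps of degree $e$. If it were invertible, $P$ would be small. So it is singular, and Lemma \ref{lem:singular} gives
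\[
q(\chi(\bar z_1),\dots,\chi(\bar z_r))=0 .
\]
The operator $W$ depends only on the elements $h_i(\bar z_i)$, and is linear in each of them. Hence
\[
\psi\bigl(h_1(\bar z_1),\dots,h_r(\bar z_r)\bigr)=\Psi(W,t,y)
\]
defines a polynomial map of degree at most $k$ in each argument. If one argument is singular, then $\dim P(W)<\dim P$. In that case $P(W)\in\mathcal C$ and $\psi$ vanishes. Lemma \ref{lem:interpolation} now gives $\Psi'(w,t,y)=0$.
\end{proof}

We can now prove Theorem \ref{thm:transfer}.

\begin{proof}
Assume first that every term of $f$ contains a variable. The set $\mathcal C\cup\{P\}$ in Lemma \ref{lem:step} is again closed under direct summands. Starting from Lemma \ref{lem:start}, after at most $2^m$ steps we reach an expression $\Psi$ which represents $f$ and vanishes on all admissible tuples.

Let $\delta_0,\mu_0$ be the column and the row over $\KK$ attached to the zero homomorphism of $S$. For any $\varphi:S\to C$, the differences $\delta_\varphi-\delta_0$ and $\mu_\varphi-\mu_0$ have entries in $C$. Choose a column $b'$, a row $c'$ and square matrices $Y_i$ whose entries are distinct variables of $X_G$. Their degrees are chosen so that $b'$ and $c'$ are maps of degree $e$ and $Y_i$ has the degree of $y_i$. Put
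\[
T=(\delta_0+b')(\mu_0+c'),\qquad \Phi=\Psi(E(T),T,Y_1,Y_2,\dots).
\]
Then $\Phi$ is a matrix over $\KK\langle X_G\rangle^+$, with entries of degree at most $2\deg\Psi$.

Every graded assignment in $B$ turns $(E(T),T,Y)$ into an admissible tuple. Only the last condition in (a) needs checking. It holds because $E(T)$ is congruent to $E(\delta_0\mu_0)=\delta_0\mu_0$ modulo matrices over $B$, and $S\delta_0=0$. So $\Phi$ vanishes under all graded assignments in $B$. The zero assignment shows that its entries have no constant terms. Hence they belong to $Id_G(B)$.

Let $A$ be any graded algebra satisfying these identities. Take $\varphi:S\to A$ and a graded assignment $y_i\mapsto a_i$. Substitute
\[
b'=\delta_\varphi-\delta_0,\qquad c'=\mu_\varphi-\mu_0,\qquad Y_i=\delta_\varphi a_i\mu_\varphi .
\]
This is a graded assignment in $A$, and it gives $E(T)=T=\varepsilon_\varphi$. By \eqref{eq:represents} we have $\delta_\varphi f^\varphi(a)\mu_\varphi=0$. Since $\mu_\varphi\delta_\varphi=1$, we conclude that $f^\varphi(a)=0$.

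In general write $f=s+f'$, where $s\in S$ and every term of $f'$ contains a variable. Setting the variables to zero shows that $s$ and $f'$ are $S$-identities of $B$. Apply the case above to $f'$ and to $sy$, with $y$ of degree $e$. The substitution $y=\varphi(1_S)$ then gives $\varphi(s)=0$ in $A$.
\end{proof}

\section{Graded Sections of a Finite Dimensional Algebra}

We first show that condition (2) of Theorem \ref{thm:main} cannot be simplified, even for the trivial grading.

\begin{example}\label{ex:needed}
The algebra $\KK[\tau]/(\tau^2)$ satisfies the identities of $\KK$, but it is not a section of any $\KK^N$. So $R$ must be allowed to have nilpotent elements.

Next let $B$ be the algebra of upper triangular $3\times3$ matrices, and let $C$ be the path algebra of the square with paths $1\to2\to4$ and $1\to3\to4$. The ideals generated by the vertices $2$ and $3$ intersect in zero, and both have quotient $B$. Hence $C\hookrightarrow B^2$. Let $A$ be the quotient of $C$ in which the two long paths are equal. It satisfies the identities of $B$, and the long path spans its smallest nonzero ideal. An embedding of $A$ in $B\otimes R$ would therefore give one with $R$ local. This is impossible, since $B\otimes R$ then has at most three nonzero orthogonal idempotents, and $A$ has four. So the quotient is needed too.
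\end{example}

We turn to the proof of Theorem \ref{thm:main}.

\begin{proof}
The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are clear. Let $\beta(\dim A,\dim B)$ be the maximum of the bounds in Theorem \ref{thm:transfer} over $\dim S\le\dim A$ and $\deg f\le\dim A$, and assume (3).

Suppose first that $\KK$ is algebraically closed. Write $A=S\oplus J$ as in Lemma \ref{lem:WM} and put $\nu=\dim A+1$, so that $J^\nu=0$. By Theorem \ref{thm:transfer}, every $S$-identity of $B$ of degree less than $\nu$ is an $S$-identity of $A$.

Take a variable $y_i$ for each element of a homogeneous basis of $J$, and let $\theta:S\langle Y\rangle\to A$ be the resulting graded surjection. Let $I$ be the ideal spanned by the words with at least $\nu$ occurrences of variables. It has finite codimension, and $\theta(I)=0$.

For each $i$ choose a basis $\{b_{ij}\}_j$ of $B_{\deg y_i}$, and put $R_0=\KK[\xi_{ij}]/(\xi_{ij})^\nu$. Each graded homomorphism $\varphi:S\to B$ extends to a graded homomorphism
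\[
\hat\varphi:S\langle Y\rangle\to B\otimes R_0,\qquad y_i\mapsto\sum_jb_{ij}\otimes\xi_{ij}.
\]
All the kernels contain $I$. Their intersection is therefore the intersection of finitely many of them, say those of $\hat\varphi_1,\dots,\hat\varphi_N$.

Let $f$ lie in this intersection, and let $f_k$ be its component of degree $k<\nu$ in the variables. Comparing degrees in the $\xi_{ij}$, we see that $f_k$ vanishes on generic elements of $B$ for every $\varphi$. So $f_k$ is an $S$-identity of $B$, and hence of $A$. It follows that $\theta(f)=0$. Thus $A$ is a graded quotient of the image of $(\hat\varphi_1,\dots,\hat\varphi_N)$ in $B\otimes R_0^N$.

For an arbitrary infinite field, condition (3) passes to the algebraic closure. The commutative algebra, the subalgebra and the surjection found there are defined over a finite extension $L$ of $\KK$. So $A\otimes L$ is a graded section of $B\otimes_\KK R$ for a finite dimensional commutative $L$-algebra $R$. Regard $R$ as a $\KK$-algebra and take the preimage of $A\otimes1$ to obtain (2).
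\end{proof}

\begin{cor}\label{cor:decide}
Suppose that $\KK$ is a computable field. There is an algorithm which decides whether $Id_G(B)\subseteq Id_G(A)$, given the multiplication tables of $A$ and $B$ in homogeneous bases labelled by their degrees.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} it is enough to consider multihomogeneous polynomials of degree at most $\beta(\dim A,\dim B)$, in variables whose degrees lie in the support of $A$. Up to renaming the variables, they lie in a finite dimensional space. In this space the identities of each algebra form the kernel of a linear map, namely the substitution of generic elements. It remains to compare the two kernels.
\end{proof}

\section{Graded Embeddings of a Hereditary Algebra in a Finite Dimensional Algebra}

When $A$ is hereditary, it is a retract of an algebra $S\langle Y\rangle$. This gives Theorem \ref{thm:hereditary}.

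\begin{proof}
An embedding in $B^N$ clearly gives the inclusion. Conversely, assume that $Id_G(B)\subseteq Id_G(A)$. Write $A=S\oplus J$ and $J=M\oplus J^2$, with $M$ a graded $S$-bimodule. Since $J$ is a projective left module, its projective cover $A\otimes_SM\to J$ is bijective. By iteration, $A$ is the tensor algebra $T_S(M)$.

Take variables $y_i$ for a homogeneous basis of $M$, and let $\theta:S\langle Y\rangle\to A$ be the corresponding surjection. It restricts to a surjection $\bigoplus_iSy_iS\to M$ of graded bimodules, which has a bimodule section of degree $e$. By the universal property of $T_S(M)$, this section extends to a graded homomorphism $\sigma:A\to S\langle Y\rangle$ with $\theta\sigma=1$.

If $0\ne a\in A$, then $\sigma(a)$ is not an $S$-identity of $A$. By Theorem \ref{thm:transfer} it is not an $S$-identity of $B$. Composing $\sigma$ with a suitable evaluation gives a graded homomorphism $A\to B$ which does not kill $a$. As $\dim A<\infty$, finitely many such homomorphisms have kernels with zero intersection. This proves (1).

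If $A$ has a smallest nonzero graded ideal, one of these kernels is zero, which proves (2). In (3), equality of the identities gives embeddings in both directions, and they are isomorphisms by dimension.
\end{proof}

An algebra of block upper triangular matrices is hereditary, and each of its nonzero ideals contains the upper right block. So (2) and (3) apply to it with any grading. A $G$-simple algebra is semisimple by Lemma \ref{lem:WM}, so they apply to it as well.

\section{Matrices over an Arbitrary Algebra}

In this section the grading is trivial. We use Kemer's theorem \cite{Ke} that a finitely generated PI algebra over an infinite field has the same identities as some finite dimensional algebra. We now prove Theorem \ref{thm:cancel}.

\begin{proof}
A polynomial is an identity of $M_n(B)$ iff the entries of its value on matrices of distinct variables are identities of $B$. So an inclusion of identities passes to the matrix algebras.

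For the converse we may assume that $\KK$ is algebraically closed. Let $0\neq f\in Id(B)$. It is enough to prove that $f$ vanishes on each finitely generated unital subalgebra of $A$, so assume that $M_n(A)$ is generated by $l$ elements. Let $B_1$ be the relatively free algebra of rank $ln^2$ for $Id(B)$. The subalgebra of $M_n(B_1)$ generated by $l$ generic matrices is relatively free for $Id(M_n(B))$, so it maps onto $M_n(A)$. Hence $Id(M_n(B_1))\subseteq Id(M_n(A))$, and $f\in Id(B_1)$. By Kemer's theorem and the first paragraph, we may therefore assume that $B$ is finite dimensional.

Let $S=M_n(\KK)$, with matrix units $E_{ij}$. Given $\varphi:S\to M_n(B)$, put $u=\varphi(E_{11})$ and $Q=u(B^+)^n$. The right $B^+$-module $Q^n\cong\varphi(1)(B^+)^n$ is a direct summand of $(B^+)^n$. By the Krull--Schmidt theorem, $Q$ is isomorphic to a direct summand of $B^+$. Consequently
\[
uM_n(B)u\cong\Hom_{B^+}(Q,QB)
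\]
embeds in $B$. Thus $f(E_{11}y_1E_{11},E_{11}y_2E_{11},\dots)$ is an $S$-identity of $M_n(B)$. By Theorem \ref{thm:transfer} it is an $S$-identity of $M_n(A)$. For the standard embedding $S\to M_n(A)$, this says that $f\in Id(A)$.
\end{proof}

\section{The Non-Associative Case}

We end by showing that Theorem \ref{thm:main} depends on associativity.

\begin{example}\label{ex:nonass}
Let $char(\KK)=0$ and $G=\mathbb Z$. For $\gamma\in\KK$, let $B_\gamma$ have a basis $a,s,u,v,w$ of degrees $0,1,2,2,3$, with
\[
ss=u,\qquad ua=u+v,\qquad va=v,\qquad us=\gamma w,\qquad vs=w,
\]
and all other products zero. Products below are bracketed from the left, and $a^n$ stands for $n$ successive factors $a$. Then $ssa^ns=(n+\gamma)w$.

A multilinear monomial of length at least two can be nonzero only if it is bracketed from the left and the degrees of its variables form one of the sequences
\[
(1,1,0,\dots,0),\quad(1,1,0,\dots,0,1),\quad(2,0,\dots,0),\quad(2,0,\dots,0,1).
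\]
The components of degrees $0$ and $1$ are one dimensional, so any two such monomials in the same variables define the same function. This function is nonzero, except for the second sequence with $n$ zeros when $n+\gamma=0$.

Hence the identities of $B_{-n}$ of degree less than $n+3$ hold in $B_1$, while one of degree $n+3$ does not. So there is no bound as in Theorem \ref{thm:main}(3).

It also follows that $B_1$ and $B_2$ have the same graded identities. Suppose that a graded subalgebra of $B_1\otimes R$ maps onto $B_2$, with $\dim R<\infty$. Let $a\otimes\rho$ and $s\otimes\sigma$ be homogeneous preimages of $a$ and $s$. Then $w\otimes\sigma^3\rho^n$ maps to $\frac{n+2}{n+1}w$ for all $n\ge0$. A nontrivial relation $\sum_ic_i\rho^i=0$ gives
\[
\sum_ic_i\,\frac{n+i+2}{n+i+1}=0\qquad\text{for all }n\ge0 .
\]
This is impossible, because the left side is a rational function of $n$ with a pole. So $B_2$ is not a graded section of any such $B_1\otimes R$.
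\end{example}

We do not know whether Theorem \ref{thm:main} holds for Lie algebras of characteristic zero, or for associative algebras when $(*)$ fails.

\end{document}
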